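\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spec}{\textsc{Spec}}
\newcommand{\fspec}{\textsc{F-Spec}}
\newcommand{\ntime}[1]{\textsc{NTIME}[#1]}
\newcommand{\soevar}[1]{\textsc{SO}\exists(\mathrm{var}\ #1)}
\newcommand{\rel}[1]{\mathsf{#1}}
\newcommand{\vx}{\bar{x}}
\newcommand{\vy}{\bar{y}}
\newcommand{\IFF}{\Leftrightarrow}
\newcommand{\col}{\mathrm{col}}
\newcommand{\tile}{\mathrm{tile}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\cM}{\mathcal{M}}

\title{The variable hierarchy of first-order spectra\\ is strict at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

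\maketitle

\begin{abstract}
Let $\spec_k$ be the class of spectra of relational first-order sentences with at most $k$ variables.
Kopczy\'nski and Tan proved that $\spec_k\subsetneq\spec_{2k+2}$.
We prove that $\spec_k\subsetneq\spec_{k+1}$ for every $k$.
For $k\geq 3$ the separating sentence has the prefix $\forall^k\exists$ and relations of arity at most $k$,
so the hierarchies by quantifier depth and by number of quantifiers are strict as well.
We also show that, for $k\geq 2$, non-deterministic time $2^{kn}/n$ can be described with $k+1$ variables.
Consequently, function symbols can be removed from a sentence, without changing its spectrum,
at the price of two more variables.
\end{abstract}

\noindent
{\bf Keywords:} first-order spectra, finite-variable logic, diagonalisation, non-deterministic time.

\section{Introduction}
\label{sec:intro}

For a first-order sentence $\Phi$ with equality, $\spec(\Phi)$ is the set of positive integers $N$
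such that $\Phi$ has a model with exactly $N$ elements. Such a set is called a {\em spectrum}.
Scholz~\cite{Scholz52} asked for a description of all spectra,
and Asser~\cite{Asser55} asked whether they are closed under complement.
Jones and Selman~\cite{JS74} and Fagin~\cite{Fagin74} identified the spectra with the sets of integers
recognised in non-deterministic time $2^{O(n)}$, where $n$ is the length of the binary representation.

This paper is about the number of variables that a spectrum requires.
Unless we say otherwise, sentences contain no function or constant symbols.
Their relation symbols may have any arity, and variables may be requantified. Put
\[
\spec_k \ = \ \{\spec(\Phi)\mid \Phi \text{ has at most } k \text{ distinct variables}\}.
\]
The chain $\spec_1\subseteq\spec_2\subseteq\cdots$ was once conjectured to stop growing at $\spec_3$; see~\cite{DJMM12}.
Kopczy\'nski and Tan~\cite{KT15} refuted this by proving $\spec_k\subsetneq\spec_{2k+2}$ for $k\geq 3$.
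We know of no later improvement of their bound.

We show that a single additional variable always suffices:
\[
\spec_k\ \subsetneq\ \spec_{k+1}\qquad\text{for every } k\geq 1
\]
(Corollary~\ref{cor:tight}). The cases $k=1,2$ were known. For $k\geq 3$ we prove more.
There is a sentence
\[
\forall x_1\cdots\forall x_k\,\exists y\ \psi,
\]
with $\psi$ quantifier-free and all relations of arity at most $k$,
whose spectrum is not in $\spec_k$ (Theorem~\ref{theo:main}).
So the additional variable need only be quantified once.

The proof rests on two observations.
\begin{itemize}\itemsep=0pt
\item
A model of a $k$-variable sentence is, in essence, a colouring of the $(k-1)$-element sets
together with a few witnesses for each of them.
The number of colours depends on the sentence, but a colour can be named by one element of a large universe.
This leads to a single sentence with $k+1$ variables that simulates all sentences with $k$ variables.
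\item
Given such a universal sentence, delayed diagonalisation can be carried out inside the logic.
No variables are lost in translating to Turing machines and back.
\end{itemize}

We also improve the translation from machines to sentences.
In~\cite{KT15}, time $2^{kn}$ is described with $2k+1$ variables.
We describe time $2^{kn}/n$ with $k+1$ variables, for $k\geq 2$ (Theorem~\ref{theo:ntime-spec}).
The recent hyperclique algorithm of Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}
implies that $k$ variables are not enough for this (Corollary~\ref{cor:sandwich}).
No other result of the paper depends on that algorithm.

Section~\ref{sec:related} reviews earlier work.
Section~\ref{sec:easy} contains the simulation of machines, which already gives $\spec_k\subsetneq\spec_{k+2}$.
Section~\ref{sec:tight} proves the tight hierarchy.
Section~\ref{sec:soe} restates the results for existential second-order logic,
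and Section~\ref{sec:conclusion} lists what remains open.

\section{Related works}
\label{sec:related}

The survey of Durand, Jones, Makowsky and More~\cite{DJMM12} covers the history of the subject.
The separations $\spec_1\subsetneq\spec_2\subsetneq\spec_3$ are explained in~\cite[Section~2]{KT15}.

The closest work is~\cite{KT15}. It encodes a computation of length $T$ by its $T\times T$ space-time diagram,
and this square is the source of the factor $2$ in $\spec_{2k+2}$.
We take three tools from that paper: inductive definitions of arithmetic with three variables,
the use of one spare variable to move between neighbouring tuples, and a normal form for $k$-variable sentences.
In a later paper~\cite{KT18}, the same authors reduce any number of binary relations to one,
keeping the number of variables and changing the spectrum by an affine map.

One can also classify spectra by arity.
Fagin~\cite{Fagin75} showed that the arity hierarchy collapses as soon as two consecutive levels agree,
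and it is not known whether they ever do.
Lynch~\cite{Lynch82} described non-deterministic time $2^{kn}$ with relations of arity $k$, for $k\geq 2$.
Theorem~\ref{theo:ntime-spec} keeps this arity and has only one variable more than the arity,
but it loses a factor $n$ in time.

With function symbols the situation is well understood.
Write $\fspec_k$ for the class of spectra of $k$-variable sentences that may use them.
Grandjean~\cite{Grandjean84,Grandjean85} and Grandjean and Olive~\cite{GO04}
characterised $\fspec_k$ by non-deterministic random access machines,
and $\fspec_k\subsetneq\fspec_{k+1}$ follows.
This does not settle the relational case, because replacing functions by their graphs costs variables.
It is asked in~\cite[Section~2]{KT15} whether this cost can be made independent of the number of functions.
Corollary~\ref{cor:easy} shows that, as far as spectra are concerned, it is at most two.

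Several of our techniques have well-known ancestors.
Delayed diagonalisation is due to \v{Z}\'ak~\cite{Zak83}.
The logarithmic overhead in Theorem~\ref{theo:ntime-spec} is that of the oblivious simulations of
Hennie and Stearns~\cite{HS66} and Pippenger and Fischer~\cite{PF79},
and our layout is a shuffle network~\cite{Stone71}.
Telling a few numbers apart by a few of their bits is familiar from fusion trees~\cite{FW93}.
For the connection between hypercliques and the evaluation of bounded-variable formulas, see~\cite{NU26}.
The hyperclique hypothesis was refuted in November 2026~\cite{ALPPW26,CIMY26,Fischer26}.

\section{A hierarchy with gap two}
\label{sec:easy}

We write $[N]=\{0,\ldots,N-1\}$, and logarithms are to base $2$.
The class $\ntime{T(n)}$ consists of the sets of positive integers whose binary representations
are accepted by a non-deterministic multi-tape Turing machine in time $O(T(n))$.

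We often use the following {\em substitution rule}.
Let $\alpha$ be a formula in the variables $x_1,\ldots,x_k,z$ in which $z$ is not free,
and let $G$ be the graph of a partial unary function $g$. The formula
\[
\exists z\,\big(G(x_i,z)\ \wedge\ \exists x_i\,(x_i=z\ \wedge\ \alpha)\big)
\]
says that $g(x_i)$ is defined and that $\alpha$ holds with $g(x_i)$ in place of $x_i$.
It uses the same variables, and $z$ is again not free, so the rule can be iterated.

Call a function $f(N,x)\in[N]$, defined for $x\in[N]$, {\em easy} if it can be computed
from the binary representations of $N$ and $x$ in time polynomial in $\log N$.
A family of subsets of $[N]$ is easy if its characteristic function is.
Our first proposition makes easy functions and sets freely available.
It is used in both this section and the next.

\begin{proposition}
\label{prop:easy}
Given finitely many easy functions and sets, there is a sentence $\Theta$
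with three variables and relations of arity at most two such that the following hold.
\begin{enumerate}[(a)]\itemsep=0pt
\item
In every finite model of $\Theta$, the symbol $<$ is a strict linear order.
If the universe is identified with $[N]$ through this order, then $\rel{SUC}$ is the successor relation,
$\rel{BIT}(x,i)$ says that bit $i$ of $x$ is $1$,
and designated symbols denote the given sets and the graphs of the given functions.
\item
$\Theta$ has a model of every sufficiently large cardinality.
\end{enumerate}
\end{proposition}

\begin{proof}
The order, its successor relation, its two endpoints and the set of odd numbers have the usual three-variable axioms.
We mark two elements $w\geq 1$ and $u$ by unary predicates.
The graph $G$ of each of the functions
\[
x\mapsto\lfloor x/2\rfloor,\qquad x\mapsto x+w\ \ \text{(partial)},\qquad x\mapsto x\bmod w
\]
is defined by a recursion that gives $G(0,\cdot)$ and obtains $G(x+1,\cdot)$ from $G(x,\cdot)$.
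For instance, for the first function, $G(x+1,y)$ is equivalent to $G(x,y)$ if $x$ is even and to $G(x,y-1)$ if $x$ is odd.
Next, $\rel{BIT}(x,0)$ holds if and only if $x$ is odd,
and $\rel{BIT}(x,i+1)\IFF\rel{BIT}(\lfloor x/2\rfloor,i)$.
By the substitution rule with $k=2$, all these axioms need only three variables.

Let $f$ be an easy function. Take a deterministic machine with one semi-infinite tape that computes it in polynomial time.
The machine starts with the bits of $x$ and of $N-1$ on two tracks, least significant first,
and with a third track marking the length of $N-1$.
It leaves $f(N,x)$ on an output track that is initially filled with zeros, and then it idles.

We run this machine on all $x$ at once.
For each possible content $\gamma$ of a cell, including the state if the head is there, take a binary symbol $C_\gamma$.
The atom $C_\gamma(x,tw+i)$, for $i<w$, is to mean that cell $i$ has content $\gamma$ at time $t$ in the run on $x$.
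The axioms say that $w$ is at least the length of $N-1$, that $u\bmod w=0$, that $u+w<N$,
and that the following hold for every $x$.
\begin{itemize}\itemsep=0pt
\item
Each position $y<u+w$ has exactly one content, and the positions $y<w$ hold the initial configuration.
\item
For $y<u$, the content at $y+w$ results from those at $y-1,y,y+1$ by the transition function.
Neighbours outside the row of $y$ are ignored.
\item
The head is never in column $w-1$, and the row that starts at $u$ contains a halting state.
\end{itemize}
Three variables suffice, again by the substitution rule. Finally we add
\begin{align*}
\rel{OUT}(x,i)\ &\IFF\ \exists y\,\big(u\leq y<u+w\ \wedge\ y\bmod w=i\ \wedge\ \text{the output bit at $(x,y)$ is $1$}\big),\\
G_f(x,z)\ &\IFF\ \forall i\,\big(\rel{BIT}(z,i)\IFF\rel{OUT}(x,i)\big).
\end{align*}
The machine is deterministic, so $G_f$ is the graph of $f(N,\cdot)$ in every model, whatever $w$ and $u$ are.
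For large $N$, the axioms are satisfied with $w$ and $u$ polynomial in $\log N$.
Several functions are handled by conjunction, and a set is defined from the graph of its characteristic function.
\end{proof}

To simulate long computations we need an economical way to check that a tape behaves like a tape.
A {\em visit} is a triple $(a,a',\delta)$: the head reads $a$, writes $a'$ and moves by $\delta\in\{-1,0,1\}$.
A {\em history} is a sequence $h=v_0\cdots v_{\ell-1}$ of visits, with moves $\delta_0,\ldots,\delta_{\ell-1}$.
Its head positions, on a two-way infinite tape, are $p_0=0$ and $p_{t+1}=p_t+\delta_t$.
It is {\em consistent} if each visit reads the symbol last written at its position, or the blank if there is none.

Let $\ell$ be even. For $u<\ell/2$ put $q_u=\min(p_{2u},p_{2u+1})$.
The window $\{q_u,q_u+1\}$ contains both $p_{2u}$ and $p_{2u+1}$.
For $e\in\{0,1\}$, let $z^e_u$ be its cell of parity $e$.
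Since $|q_{u+1}-q_u|\leq 2$, we have $z^e_{u+1}-z^e_u\in\{-2,0,2\}$.
A {\em splitting} of $h$ is a pair of histories $h^0,h^1$ of length $\ell/2$ such that, for each $u<\ell/2$:
\begin{enumerate}[(H1)]\itemsep=0pt
\item
If $u+1<\ell/2$, the $u$-th move of $h^e$ is $(z^e_{u+1}-z^e_u)/2$, for $e=0,1$.
\item
Suppose that the cells $z^0_u,z^1_u$ hold the symbols read by the $u$-th visits of $h^0,h^1$.
Then $v_{2u}$ and $v_{2u+1}$, performed in turn, read the correct symbols,
and they leave in these two cells the symbols written by the $u$-th visits of $h^0,h^1$.
\end{enumerate}
These conditions are local. Besides the $u$-th visits of $h^0$ and $h^1$,
they involve only $v_{2u},v_{2u+1},v_{2u+2}$ and the parity of $p_{2u}$.

\begin{proposition}
\label{prop:split}
A history of even length is consistent if and only if it has a splitting into two consistent histories.
\end{proposition}

\begin{proof}
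Suppose $h$ is consistent. Let the $u$-th visit of $h^e$ read the content of $z^e_u$ before step $2u$,
write its content after step $2u+1$, and move as in (H1).
These two steps change nothing outside the window, so $h^e$ is a consistent history of the cells of parity $e$.

Conversely, let $h^0,h^1$ be a consistent splitting.
Identify cell $p$ of the tape of $h^e$ with cell $z^e_0+2p$ of the tape of $h$.
By (H1), the $u$-th visit of $h^e$ takes place at $z^e_u$.
By (H2) and induction on $u$, the first $2u$ visits of $h$ read correctly,
and they produce the same tape as the first $u$ visits of $h^0$ and $h^1$ together.
\end{proof}

\begin{theorem}
\label{theo:ntime-spec}
For every integer $k\geq 2$, $\ntime{2^{kn}/n}\subseteq\spec_{k+1}$.
Relations of arity at most $k$ suffice.
\end{theorem}

\begin{proof}
Let $A\in\ntime{2^{kn}/n}$. For an integer $N$ of binary length $n$, put
\[
b=n-1,\qquad r=\lceil\log (kb)\rceil,\qquad m=kb-r,\qquad T=2^m .
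\]
Then $2^b\leq N$ and $T=\Omega(2^{kn}/n)$. It is enough to treat large $N$,
since each of the remaining cardinalities can be singled out with three variables and an order.
In particular we assume $1\leq r<b$.

By linear speed-up, $A$ is accepted within $T$ steps by a machine $\cM$ of the following form.
All its tapes start blank. At step $t$ it receives an input letter, which is bit $t$ of $N$ if $t<n$ and $\#$ otherwise.
After accepting, it idles.

{\bf The certificate.}
We label the cells $(j,t)$ of an array with {\em layers} $j=0,\ldots,m$ and positions $t\in[T]$.
A label consists of a flag and, for each tape of $\cM$, a visit and a parity bit.
In layer $0$ it also contains a transition of $\cM$.
Define the permutation $\mu$ of $[T]$ by $\mu(2u+e)=eT/2+u$ for $e\in\{0,1\}$. We require the following.
\begin{enumerate}[(1)]\itemsep=0pt
\item
The transitions in layer $0$ lead, state by state, from the initial state to the accepting state.
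The transition at $(0,t)$ has the correct input letter and prescribes the visits at $(0,t)$.
\item
In layer $0$ only position $0$ is flagged.
For $j<m$ and even $t$, each of $(j+1,\mu(t))$ and $(j+1,\mu(t+1))$ is flagged if and only if $(j,t)$ is.
\item
The parity bits at a flagged cell are $0$.
At any other cell they are obtained from those of the preceding cell by adding its moves modulo $2$.
\item
For $j<m$, even $t$ and each tape, the visits at $(j+1,\mu(t))$ and $(j+1,\mu(t+1))$
satisfy (H1) and (H2) with respect to the labels at $(j,t)$, $(j,t+1)$ and $(j,t+2)$.
Condition (H1) is omitted if $t+2=T$ or $(j,t+2)$ is flagged.
\item
All visits in layer $m$ read the blank.
\end{enumerate}
By (2), the flags cut layer $j$ into blocks of length $2^{m-j}$, and each block holds one history per tape.
The map $\mu$ sends the even positions of a block, in order, onto a block of the next layer,
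and the odd positions onto another one.
Each block of the next layer arises exactly once in this way.
So (3) and (4) say that layer $j+1$ consists of splittings of the histories in layer $j$.
Condition (5) says that the histories in layer $m$, which have length one, are consistent.
By Proposition~\ref{prop:split}, a labelling of layer $0$ that satisfies (1)--(3) extends to a labelling satisfying (1)--(5)
exactly when its histories are consistent. Hence a certificate exists if and only if $N\in A$.

{\bf Describing the certificate with $k+1$ variables.}
As $m+1\leq 2^r$, the number $jT+t$ is less than $2^{kb}$.
We represent $(j,t)$ by the digits $x_1,\ldots,x_k$ of this number in base $2^b$, with $x_1$ least significant.
Thus $j$ occupies the top $r$ bits of $x_k$. Each label becomes a $k$-ary relation.
The tests that occur in (1)--(5), namely those on $j$, on the parity of $t$, on $t$ being near an end of the layer,
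and on the input letter, are Boolean combinations of easy conditions on single digits.
So is the condition that a tuple represents a cell.

It remains to express two moves, from which all others in (1)--(5) are composed.
\begin{itemize}\itemsep=0pt
\item
The move $(j,t)\mapsto(j,t+1)$, for $t<T-1$.
Distinguish cases by the least $i$ with $x_i\neq 2^b-1$.
The digits below $x_i$ become $0$, and $x_i$ increases by $1$.
\item
The move $(j,t)\mapsto(j+1,\mu(t))$, for $j<m$.
Distinguish cases by the parities $e_1,\ldots,e_k$ of the digits.
For $i<k$, the digit $x_i$ becomes $\lfloor x_i/2\rfloor+e_{i+1}2^{b-1}$.
The digit $x_k=j2^{b-r}+s$, where $s<2^{b-r}$, becomes $(j+1)2^{b-r}+\lfloor s/2\rfloor+e_12^{b-r-1}$.
\end{itemize}
In each of these finitely many cases, every digit is replaced by an easy function of itself.
Proposition~\ref{prop:easy} supplies the functions, and the substitution rule applies them one digit at a time.
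So (1)--(5) can be written with the variables $x_1,\ldots,x_k,z$.
\end{proof}

In the other direction we have the following known bound, quoted as in~\cite[Theorem~3.3]{KT15}.

\begin{theorem}[\cite{Grandjean84,GO04}]
\label{theo:grandjean}
For every integer $k\geq 1$, $\fspec_k\subseteq\ntime{n^22^{kn}}$.
\end{theorem}

The non-deterministic time hierarchy theorem~\cite{SFM78,Zak83} states that
$\ntime{T_1(n)}\subsetneq\ntime{T_2(n)}$ for time-constructible increasing bounds with $T_1(n+1)=o(T_2(n))$.

\begin{corollary}
\label{cor:easy}
For every integer $k\geq 1$, $\spec_k\subseteq\fspec_k\subsetneq\spec_{k+2}$.
\end{corollary}

\begin{proof}
We have $\fspec_k\subseteq\ntime{n^22^{kn}}\subsetneq\ntime{2^{(k+1)n}/n}\subseteq\spec_{k+2}$.
\end{proof}

\section{The tight hierarchy}
\label{sec:tight}

Throughout this section $k\geq 3$ is fixed.
We use the Scott-style normal form of~\cite[Proposition~3.6]{KT15}.
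It states that every sentence with $k$ variables is equivalent to the result of
existentially quantifying some new relation symbols, of arity at most $k$, in a sentence
\begin{equation}
\label{eq:nf}
\forall x_1\cdots\forall x_k\ \psi_0\ \ \wedge\ \ \bigwedge_{j=1}^{m}\forall x_1\cdots\forall x_{k-1}\,\exists x_k\ \psi_j ,
\end{equation}
where $\psi_0,\ldots,\psi_m$ are quantifier-free. We may assume $m\geq 1$.

We first turn~\eqref{eq:nf} into a colouring problem.
A {\em face} is a $(k-1)$-element set.
For a $k$-element set $X=\{x_1<\cdots<x_k\}$, write $X^i$ for the face $X\setminus\{x_i\}$.

\begin{definition}
A {\em system} $S$ consists of finite sets $C$ of {\em colours}, $\Gamma$ of {\em tiles} and $D$ of {\em demands},
maps $c_1,\ldots,c_k:\Gamma\to C$, and a set $W_d\subseteq\Gamma\times\{1,\ldots,k\}$ for each $d\in D$.
A {\em solution of size} $M\geq k$ assigns a colour $\col(Y)$ to each face $Y\subseteq[M]$
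and a tile $\tile(X)$ to each $k$-element set $X\subseteq[M]$, so that:
\begin{enumerate}[(S1)]\itemsep=0pt
\item
$\col(X^i)=c_i(\tile(X))$ for all $X$ and $i$;
\item
for every face $Y$ and every $d\in D$ there are $X$ and $i$ with $X^i=Y$ and $(\tile(X),i)\in W_d$.
\end{enumerate}
Systems are written in binary as explicit tables.
The length $|S|$ of this description is at least each of $|C|$, $|\Gamma|$ and $|D|$.
\end{definition}

\begin{proposition}
\label{prop:system}
For every sentence $\phi$ with $k$ variables and every integer $a\geq 1$, there is a system that has a solution of size $M\geq k$
if and only if $aM\in\spec(\phi)$.
\end{proposition}

\begin{proof}
We first reduce to $a=1$. A structure on $[M]\times[a]$ can be coded on $[M]$,
with each $s$-ary relation replaced by $a^s$ relations, one for each tuple of second components.
Translate formulas relative to an assignment of second components to the variables.
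An existential quantifier becomes a disjunction of $a$ existential quantifiers over the same variable,
and a universal quantifier is treated dually.
An equality is kept if the two second components agree, and becomes false otherwise.
This gives a $k$-variable sentence that has a model of size $M$ if and only if $aM\in\spec(\phi)$.

So let $a=1$, and let $\phi$ be of the form~\eqref{eq:nf}.
The colours are the structures on $\{1,\ldots,k-1\}$ over the vocabulary of $\phi$.
The tiles are the structures on $\{1,\ldots,k\}$ that satisfy $\forall\vx\,\psi_0$.
Let $\iota_i$ be the increasing bijection from $\{1,\ldots,k-1\}$ to $\{1,\ldots,k\}\setminus\{i\}$,
and let $c_i(\tau)$ be the structure that $\tau$ induces through $\iota_i$.
The demands are the pairs $(j,\bar g)$ with $1\leq j\leq m$ and $\bar g\in\{1,\ldots,k-1\}^{k-1}$. Put
\[
(\tau,i)\in W_{(j,\bar g)}\quad\text{if and only if}\quad
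\tau\models\exists x_k\ \psi_j\big(\iota_i(g_1),\ldots,\iota_i(g_{k-1}),x_k\big).
\]
Given a model on $[M]$, take $\col$ and $\tile$ to be the induced substructures, renumbered in increasing order.
Then (S1) is clear. For (S2), let $X$ be any $k$-element set containing $Y$ and a witness for the demand.

Conversely, given a solution, copy $\tile(X)$ onto $X$ in increasing order.
Any two $k$-element sets $X,X'$ are joined by a sequence of $k$-element sets containing $X\cap X'$
in which consecutive sets share a face.
By (S1), the structures on $X$ and $X'$ therefore agree on $X\cap X'$.
So they are all induced by one structure on $[M]$,
in which tuples with more than $k$ distinct entries belong to no relation.
Every $k$-tuple lies in some $X$, and hence satisfies $\psi_0$.
Every $(k-1)$-tuple lies in some face, and (S2) provides its witnesses.
\end{proof}

The next proposition lets many existential quantifiers share one.
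It is needed only to obtain the prefix $\forall^k\exists$.

\begin{proposition}
\label{prop:merge}
Let $\Theta$ be a three-variable sentence which implies that $<$ is a strict linear order, and let $U$ be a unary symbol.
Let $\chi_1,\ldots,\chi_s$, with $s\leq k!$, be quantifier-free formulas in $x_1,\ldots,x_k,y$. Put
\[
\Psi\ :=\ \Theta\ \wedge\ \bigwedge_{\ell=1}^{s}\forall\vx\,
\Big(x_1<\cdots<x_k\ \wedge\ \bigwedge_{i=1}^kU(x_i)\ \Rightarrow\ \exists y\ \chi_\ell(\vx,y)\Big).
\]
There are a constant $m$ and a sentence $\Phi=\forall x_1\cdots\forall x_k\exists y\,\psi$,
with $\psi$ quantifier-free and with additional symbols of arity at most three, such that $\Phi$ implies $\Psi$,
and every model of $\Psi$ with at least $2m$ elements outside $U$ expands to a model of $\Phi$.
\end{proposition}

\begin{proof}
Normalise $\Theta$ to $\forall x_1\forall x_2\forall x_3\,\theta_0\wedge\bigwedge_{j=1}^m\forall x_1\forall x_2\exists y\,\theta_j$.
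Take new unary symbols $P_1,\ldots,P_{2m}$ and distinct permutations $\pi_1,\ldots,\pi_s$ of $\{1,\ldots,k\}$.
The formula $\psi$ is the conjunction of the following.
\begin{enumerate}[(i)]\itemsep=0pt
\item
$\theta_0(x_1,x_2,x_3)$ holds, and $x_1$ satisfies at most one of $U,P_1,\ldots,P_{2m}$.
\item
Suppose $x_1=\cdots=x_k$. If $P_j(x_1)$ holds with $j<2m$, then $P_{j+1}(y)$. If there is no such $j$, then $P_1(y)$.
\item
For $1\leq j\leq m$: if $x_3\neq x_1$ and $P_j(x_3)\vee P_{m+j}(x_3)$, then $\theta_j(x_1,x_2,y)$.
\item
For $1\leq\ell\leq s$: if $x_{\pi_\ell(1)}<\cdots<x_{\pi_\ell(k)}$ and all $x_i$ satisfy $U$,
then $\chi_\ell(x_{\pi_\ell(1)},\ldots,x_{\pi_\ell(k)},y)$.
\end{enumerate}
In a model of $\Phi$, the sets $P_j$ are disjoint by (i).
Following the witnesses of (ii) from any element, we reach $P_1$ and then every $P_j$, so none of them is empty.
Hence for every $x_1$ and every $j\leq m$, some $x_3$ meets the premise of (iii). Thus $\Theta$ holds.
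The other conjuncts of $\Psi$ follow from (iv).

Conversely, take a model of $\Psi$ as in the statement and expand it to a model of the normal form of $\Theta$.
Let the $P_j$ be distinct singletons outside $U$.
Each tuple $\vx$ then triggers at most one of the requirements on $y$ in (ii)--(iv), and that requirement can be met.
\end{proof}

We now construct the universal sentence.
Storing the colour of a face is no problem, since a face and the name of a colour make up only $k$ arguments.
The difficulty is (S2). A single set $X$ may have to meet several demands of its faces, and it must meet them with the same tile.
We cannot simply store $\tile(X)$, because saying that $X$ has only one tile would take $k+2$ variables.
Instead, each face marks its witnesses and adds to its colour a few bits that tell them apart.
From one mark and these bits, $X$ can work out all the demands that the face has assigned to it.

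\begin{theorem}
\label{theo:universal}
Let $S_1,S_2,\ldots$ be systems such that $S_n$ is computable in time polynomial in $n$, and $|S_n|\leq\log n$ for large $n$.
There is a sentence $\Phi=\forall x_1\cdots\forall x_k\exists y\,\psi$,
with $\psi$ quantifier-free and relations of arity at most $k$, such that for all large $n$,
\[
2^n\in\spec(\Phi)\quad\text{if and only if}\quad S_n\text{ has a solution of size }2^{n-1}.
\]
\end{theorem}

\begin{proof}
Let $n$ be large, $N=2^n$ and $M=N/2$, and let $C,\Gamma,D,c_i,W_d$ be the components of $S_n$.

{\bf Patterns and cards.}
A {\em pattern} is a set of at most $\log n$ pairs $(p,b)\in[n]\times\{0,1\}$.
A number $x$ {\em matches} it if bit $p$ of $x$ is $b$ for each of its pairs $(p,b)$.
Two patterns {\em clash} if their union contains $(p,0)$ and $(p,1)$ for some $p$.
No number matches two clashing patterns. There are three kinds of {\em cards}.
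\begin{itemize}\itemsep=0pt
\item
A {\em colour card} is a tuple $e=(c,(\rho_d)_{d\in D})$ consisting of a colour and one pattern for each demand.
\item
A {\em demand card} is a pair $(e,d)$ consisting of a colour card and a demand.
\item
A {\em tile card} is a tuple $(\tau,e_1,\ldots,e_k,\sigma_1,\ldots,\sigma_k)$ consisting of a tile, $k$ colour cards and $k$ patterns,
subject to two conditions for every $i$.
First, the colour of $e_i$ is $c_i(\tau)$.
Second, whenever $(\tau,i)\notin W_d$, the pattern $\sigma_i$ clashes with the pattern $\rho_d$ of $e_i$.
\end{itemize}
A card can be written with $O(\log^3n)$ bits.
We can therefore identify the cards with distinct elements of the interval $J=\{N/2,\ldots,3N/4-1\}$,
with coding and decoding in time polynomial in $n$.

For a tile card $a$, let $e_i(a)$ and $\sigma_i(a)$ be its components.
For a demand card $a=(e,d)$, let $e_1(a)=e$ and let $\sigma_1(a)$ be the pattern $\rho_d$ of $e$.
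In all other cases, let $e_i(a)=a$ and $\sigma_i(a)=\emptyset$.
The functions $e_i$ are easy, and so are the functions
\[
\sigma_i^b(a)=\sum_{(p,b)\in\sigma_i(a)}2^p\qquad(b=0,1).
\]
The sets $[M]$, $J$ and $U=[M]\cup J$, the two endpoints of $J$, and the three sets of cards are easy too.
(When $N$ is small or is not a power of two, we give all of these trivial values.)
Let $\Theta$ be the sentence that Proposition~\ref{prop:easy} provides for them, together with the three-variable definitions
\[
\rel{MATCH}_i(x,a)\ \IFF\ \forall p\,\Big(\big(\rel{BIT}(\sigma_i^1(a),p)\Rightarrow\rel{BIT}(x,p)\big)\wedge
\big(\rel{BIT}(\sigma_i^0(a),p)\Rightarrow\neg\rel{BIT}(x,p)\big)\Big).
\]
So $\rel{MATCH}_i(x,a)$ says that $x$ matches $\sigma_i(a)$.

{\bf The axioms.}
We use $k$-ary symbols $\rel{COL}$, $\rel{SEEN}$, $\rel{MARK}$ and $\rel{FIT}_1,\ldots,\rel{FIT}_k$.
Below, $\vy$ ranges over the faces of $[M]$ and $\vx$ over the $k$-element subsets of $[M]$, both listed in increasing order.
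We write $\vx^i$ for $\vx$ without $x_i$.
\begin{enumerate}[({A}1)]\itemsep=2pt
\item
For all $\vy$ and $a\in J$, with $\beta$ standing for $a\neq\min J\wedge\rel{SEEN}(\vy,a-1)$:
\begin{itemize}\itemsep=0pt
\item $\rel{SEEN}(\vy,a)\IFF\rel{COL}(\vy,a)\vee\beta$;
\item if $\rel{COL}(\vy,a)$, then $\neg\beta$ and $a$ is a colour card;
\item if $a=\max J$, then $\rel{SEEN}(\vy,a)$.
\end{itemize}
\item
(One axiom for each $i=1,\ldots,k$.) For all $\vy$ and $a\in J$: $\ \rel{FIT}_i(\vy,a)\IFF\rel{COL}(\vy,e_i(a))$.
\item
For all $\vy$ and all demand cards $a$ with $\rel{FIT}_1(\vy,a)$, there is $x\in[M]$ outside $\vy$ with
$\rel{MARK}(\vy,x)\wedge\rel{MATCH}_1(x,a)$.
\item
For all $\vx$ there is a tile card $a$ with
\[
\bigwedge_{i=1}^k\Big(\rel{FIT}_i(\vx^i,a)\ \wedge\ \big(\rel{MARK}(\vx^i,x_i)\Rightarrow\rel{MATCH}_i(x_i,a)\big)\Big).
\]
\end{enumerate}
Each axiom quantifies universally over an increasing $k$-tuple from $U$, either $(\vy,a)$ or $\vx$,
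and then needs one existential quantifier.
Its witness is $a-1$ in (A1), $e_i(a)$ in (A2), $x$ in (A3) and $a$ in (A4).
There are $k+3\leq k!$ axioms, and $N/4$ elements lie outside $U$.
By Proposition~\ref{prop:merge}, it suffices to show that $\Theta$ and the axioms have a model of size $N$
if and only if $S_n$ has a solution of size $M$.

{\bf From a model to a solution.}
By (A1), each face $Y$ has exactly one $a\in J$ with $\rel{COL}(Y,a)$, and this element is a colour card.
Call it $\card(Y)$, and let $\col(Y)$ be its colour.
For each $X$ fix one tile card $a_X$ as in (A4), and let $\tile(X)$ be its tile.
By (A2) we have $e_i(a_X)=\card(X^i)$, which gives (S1).

For (S2), take a face $Y$ and a demand $d$.
Apply (A3) to the demand card $(\card(Y),d)$.
We obtain $x\in[M]\setminus Y$ that satisfies $\rel{MARK}(Y,x)$ and matches the pattern $\rho_d$ of $\card(Y)$.
Let $X=Y\cup\{x\}$, and let $i$ be such that $X^i=Y$.
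By (A4), $x$ also matches $\sigma_i(a_X)$. So these two patterns do not clash.
The definition of a tile card now gives $(\tile(X),i)\in W_d$.

{\bf From a solution to a model.}
Start with a model of $\Theta$ on $[N]$, and consider a face $Y$.
For each demand $d$, choose $w_d\notin Y$ such that $X=Y\cup\{w_d\}$ satisfies (S2) for $Y$ and $d$.
Let $\rel{MARK}(Y,x)$ hold exactly when $x$ is one of the $w_d$.
For each $d'$ with $w_{d'}\neq w_d$, take the least position $p$ at which these two numbers differ,
and put the pair $(p,\text{bit $p$ of $w_d$})$ into $\rho_d$.
Then $\rho_d$ has at most $|D|\leq\log n$ pairs, and $w_d$ matches it.
Moreover,
\begin{equation}
\label{eq:clash}
\text{$\rho_d$ and $\rho_{d'}$ clash whenever $w_d\neq w_{d'}$.}
\end{equation}
Set $\card(Y)=(\col(Y),(\rho_d)_{d\in D})$, and let $\rel{COL}(Y,a)$ hold for $a=\card(Y)$ only.
Define $\rel{SEEN}$ and $\rel{FIT}_i$ as (A1) and (A2) dictate. The elements $w_d$ are witnesses for (A3).

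For (A4), take $X=\{x_1<\cdots<x_k\}$ and put $\tau=\tile(X)$ and $e_i=\card(X^i)$.
The colour of $e_i$ is $c_i(\tau)$ by (S1). We choose $\sigma_i$ as follows, where $w_d$ and $\rho_d$ refer to the face $X^i$.
\begin{itemize}\itemsep=0pt
\item
If $x_i=w_{d'}$ for some $d'$, let $\sigma_i=\rho_{d'}$. Then $x_i$ matches $\sigma_i$.
If $(\tau,i)\notin W_d$, then $w_d\neq x_i$ by the choice of $w_d$, so $\sigma_i$ clashes with $\rho_d$ by~\eqref{eq:clash}.
\item
Otherwise $\rel{MARK}(X^i,x_i)$ is false. Let $\sigma_i=\{(0,0),(0,1)\}$, which clashes with every pattern.
\end{itemize}
Thus $(\tau,e_1,\ldots,e_k,\sigma_1,\ldots,\sigma_k)$ is a tile card, and it is a witness for (A4).
\end{proof}

We can now diagonalise, following the scheme of \v{Z}\'ak~\cite{Zak83}.

\begin{theorem}
\label{theo:main}
For every integer $k\geq 3$ there is a sentence $\Phi=\forall x_1\cdots\forall x_k\exists y\,\psi$,
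with $\psi$ quantifier-free and relations of arity at most $k$, such that $\spec(\Phi)\notin\spec_k$.
\end{theorem}

\begin{proof}
Let $E_1,E_2,\ldots$ list all systems, each infinitely often, with $E_i$ computable in time polynomial in $i$ and $|E_i|=O(i)$.
Put $n_1=k$ and $n_{i+1}=2^{2^{2^{n_i}}}$.
Let $S^+$ be a system with one colour, one tile and no demands, and let $S^-$ be a system with no tiles.
Thus $S^+$ has solutions of every size $M\geq k$, and $S^-$ has none.
Let $S_n=S^+$ for $n\leq n_1$, and otherwise define
\[
S_n=
\begin{cases}
E_i & \text{if } n_i<n<n_{i+1},\\
S^- & \text{if } n=n_{i+1} \text{ and $E_i$ has a solution of size } 2^{n_i-1},\\
S^+ & \text{if } n=n_{i+1} \text{ and $E_i$ has no solution of size } 2^{n_i-1}.
\end{cases}
\]
Clearly $|S_n|\leq\log n$ for large $n$.
To decide between the last two cases we try at most $|E_i|^{2^{kn_i+1}}=n_{i+1}^{o(1)}$ assignments of colours and tiles.
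So $S_n$ is computable in time polynomial in $n$.
Let $\Phi$ be the sentence given by Theorem~\ref{theo:universal}, and put $A=\spec(\Phi)$.

Suppose $A\in\spec_k$. By Proposition~\ref{prop:system} with $a=4$, there is a system $E$ such that, for all large $n$,
\begin{equation}
\label{eq:E}
E\text{ has a solution of size }2^{n-1}\quad\IFF\quad 2^{n+1}\in A .
\end{equation}
Choose a large $i$ with $E_i=E$.
For $n_i<n<n_{i+1}$, Theorem~\ref{theo:universal} and~\eqref{eq:E} give $2^n\in A\IFF 2^{n+1}\in A$. Hence
\[
2^{n_i+1}\in A\ \IFF\ 2^{n_{i+1}}\in A\ \IFF\ E\text{ has no solution of size }2^{n_i-1}\ \IFF\ 2^{n_i+1}\notin A .
\]
The second equivalence holds by the choice of $S_{n_{i+1}}$, and the third is~\eqref{eq:E} with $n=n_i$.
This is a contradiction.
\end{proof}

Together with the known separations $\spec_1\subsetneq\spec_2\subsetneq\spec_3$, this gives the hierarchy.

\begin{corollary}
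\label{cor:tight}
For every integer $k\geq 1$, $\spec_k\subsetneq\spec_{k+1}$.
\end{corollary}

The prefix in Theorem~\ref{theo:main} cannot be shortened, since a sentence with $k$ quantifiers has at most $k$ variables.
Nor can it be made purely universal: the spectrum of a universal sentence is an initial segment of the positive integers,
and so lies in $\spec_3$. The form of the prefix has two further consequences.

\begin{corollary}
\label{cor:other}
Let $k\geq 3$.
\begin{enumerate}[(a)]\itemsep=0pt
\item
Sentences of quantifier depth at most $k+1$ define more spectra than those of depth at most $k$.
The same holds for the total number of quantifiers.
\item
$\spec_k\subsetneq\fspec_k\subsetneq\spec_{k+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A sentence of quantifier depth at most $k$ can be written with $k$ variables, so (a) follows from Theorem~\ref{theo:main}.
For (b), replace $\exists y$ in that theorem by a Skolem function, and use Corollary~\ref{cor:easy}.
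\end{proof}

We close the section by showing that the number of variables in Theorem~\ref{theo:ntime-spec} is optimal.
A {\em $k$-hyperclique} in a $(k-1)$-uniform hypergraph is a set of $k$ vertices all of whose faces are hyperedges.

\begin{proposition}
\label{prop:upper}
Let $\gamma\geq k-1$. Suppose that a deterministic random access machine with words of logarithmic length
detects $k$-hypercliques in $(k-1)$-uniform hypergraphs on $v$ vertices in time $v^{\gamma+o(1)}$.
Then $\spec_k\subseteq\ntime{2^{(\gamma+\epsilon)n}}$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:system}, it is enough to decide whether a fixed system has a solution of size $N$.
Guess $\col$. For each face and each demand, guess a set $X$ and a tile for it that meet the demand and satisfy (S1).
Check by sorting that no set has received two different tiles. This takes time $N^{k-1+o(1)}$.

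It remains to check that every $k$-element set admits some tile satisfying (S1).
Let $(b_1,\ldots,b_k)\in C^k$ be a tuple that is not of the form $(c_1(\tau),\ldots,c_k(\tau))$.
Form the hypergraph on $\{1,\ldots,k\}\times[N]$ in which $\{(l,x_l)\mid l\neq i\}$ is a hyperedge
if the sequence $(x_l)_{l\neq i}$ is strictly increasing and its set of entries has colour $b_i$.
As $k\geq 3$, any two vertices of a $k$-hyperclique lie in a common hyperedge.
So the $k$-hypercliques correspond to the sets $X$ with $\col(X^i)=b_i$ for all $i$.
We accept if none of these finitely many hypergraphs has a $k$-hyperclique.

A non-deterministic Turing machine simulates the whole procedure with polylogarithmic overhead,
by guessing the memory accesses and sorting them~\cite{GS89}.
\end{proof}

For $k=3$ one can take $\gamma$ to be the exponent of matrix multiplication~\cite{IR78}.
The preprint~\cite[Theorems~1 and~2]{ALPPW26} shows that for every $k\geq 3$ there is $\epsilon_k>0$
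such that $k$-hypercliques in $(k-1)$-uniform hypergraphs can be counted in time $v^{k-\epsilon_k+o(1)}$,
by evaluating a uniformly constructed arithmetic circuit.
Combining this with Theorem~\ref{theo:ntime-spec} and the time hierarchy theorem, we obtain the following.

\begin{corollary}
\label{cor:sandwich}
For every integer $k\geq 3$ there is $\epsilon>0$ such that
\[
\spec_k\ \subseteq\ \ntime{2^{(k-\epsilon)n}}\ \subsetneq\ \ntime{2^{kn}/n}\ \subseteq\ \spec_{k+1}.
\]
\end{corollary}

This is a second proof that $\spec_k\subsetneq\spec_{k+1}$ for $k\geq 3$.
Unlike the first, it depends on~\cite{ALPPW26} when $k\geq 4$.

\section{Consequences for NP and existential second-order logic}
\label{sec:soe}

Let $\soevar{k}$ be the class of properties of finite structures that are defined by sentences $\exists R_1\cdots\exists R_m\,\phi$,
where $\phi$ is first-order with at most $k$ variables.
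By Fagin's theorem~\cite{Fagin74}, these classes together make up NP.
A binary string of length $N$ is viewed as a structure on $[N]$ with the successor relation and one unary predicate.
It is shown in~\cite[Section~5]{KT15} that $\soevar{k}\subsetneq\soevar{2k+2}$ for $k\geq 3$.

\begin{corollary}
\label{cor:soe}
\leavevmode
\begin{enumerate}[(a)]\itemsep=0pt
\item
For every $k\geq 3$, $\soevar{k}\subsetneq\soevar{k+1}$.
This holds on the finite structures over any relational vocabulary, and also on strings.
\item
For every $k\geq 2$, each language accepted in non-deterministic time $O(N^k/\log N)$, where $N$ is the input length,
is in $\soevar{k+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\Phi$ be as in Theorem~\ref{theo:main}.
Quantifying all its relation symbols shows that the property ``the cardinality is in $\spec(\Phi)$'' belongs to $\soevar{k+1}$.
If $\exists R_1\cdots\exists R_m\,\phi$ defined it with $k$ variables, then $\spec(\phi)=\spec(\Phi)$, which is impossible.
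In the case of strings, first conjoin to $\phi$ the three-variable axioms which say that the successor relation comes from a linear order.

(b) Repeat the proof of Theorem~\ref{theo:ntime-spec}, using the given successor relation as $\rel{SUC}$
and quantifying all auxiliary relations. Only the input letters change.
Since $N<2^{b+1}$, the machine can receive the whole string in its first $2^b$ steps,
with the letters at positions $2t$ and $2t+1$ arriving at step $t$.
During these steps $t=x_1$, so both positions are easy functions of $x_1$.
The finitely many short strings are described individually.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Every additional variable yields a new spectrum, and from three variables on, one additional quantifier already does.
This settles the strictness of the variable hierarchy for relational sentences. Two neighbouring questions remain open.

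The first is the exact position of $\spec_k$ among the time classes.
For $k\geq 3$, it lies between $\ntime{2^{(k-1)n}/n}$ and $\ntime{2^{(k-\epsilon)n}}$.
We have not been able to remove the factor $1/n$ from Theorem~\ref{theo:ntime-spec}.
So we know that $\ntime{2^{kn}}$ is contained in $\spec_{k+2}$ and, using~\cite{ALPPW26}, not in $\spec_k$,
but we do not know whether it is contained in $\spec_{k+1}$.

The second concerns bounded arity.
Our universal sentence needs relations of arity $k$ to store the colours of the faces.
The argument therefore does not decide whether the variable hierarchy is strict for sentences that use only binary relations.

\end{document}
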